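\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\Gr}{Gr}
\newcommand{\ot}{\otimes}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\chabl}{\cH_{\lambda,\alpha,\beta}}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Shepler and Witherspoon
describing all PBW deformations of the skew group algebra of a finite
group acting on a Koszul algebra. The proof lifts a free basis of the
ideal of Koszul relations to a basis of the ideal of deformed relations.
It uses only linear algebra and exactness of the Koszul complex at one
term, and it is valid in every characteristic.
\end{abstract}

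\title[Deformed group actions on Koszul algebras]
{A short proof of the PBW theorem for deformed group actions on
Koszul algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\section{Introduction}

Braverman and Gaitsgory~\cite{BG} and Polishchuk and
Positselski~\cite{PP} showed that the PBW property for a deformation of
a Koszul algebra $S$ can be tested in degree three. Analogous tests for
a skew group algebra $S\rtimes G$ apply to Drinfeld's Hecke
algebras~\cite{Drinfeld} and to the symplectic reflection algebras of
Etingof and Ginzburg~\cite{EG}. Shepler and Witherspoon~\cite{quad}
gave such a test without assuming that $kG$ is semisimple. In~\cite{SW},
they allowed the action of $G$ to be deformed as well, as it is in
Lusztig's graded Hecke algebras~\cite{Lusztig}, and they characterized
all PBW deformations of $S\rtimes G$ by six explicit conditions. Their
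proof builds chain maps between the bar resolution and a twisted product
resolution, computes Gerstenhaber brackets, and lifts a Hochschild
cocycle one order at a time. They later developed this method
further~\cite{AWEZ} and extended it to Hopf algebra actions~\cite{Hopf}.

Other routes to PBW theorems over nonsemisimple rings use bimodule Koszul
resolutions (He, Van Oystaeyen, and Zhang~\cite{HVZ}), central extensions
and homological complexity (Ardizzoni, Saracco, and
\c{S}tefan~\cite{ASS}), or duality with curved differential graded rings
(Positselski~\cite{Positselski}). For polynomial rings one may instead
use the Diamond Lemma~\cite{Bergman}, as Khare~\cite{Khare} did, but a
general Koszul algebra need not have a quadratic Gr\"obner basis.

Here we prove the theorem of~\cite{SW}, stated as
Theorem~\ref{thm:main} below, directly from the presentation of the
algebra. We assume no earlier PBW theorem, not even the one over a field.
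Our main tool is the classical fact that a one-sided ideal in a tensor
algebra is a free module (see Cohn~\cite{Cohn}). We choose a free basis
for the ideal of Koszul relations and deform each basis element. The
multiples of the deformed elements automatically have independent leading
parts, so we need only show that they span the deformed ideal. This is a
brief induction (Proposition~\ref{prop:lift}). The first of the six
conditions supplies the algebra in which the induction takes place
(Lemma~\ref{lem:action}), and the other five amount to the two inclusions
that it uses (Lemma~\ref{lem:conditions}).

The closest earlier argument is that of Berger and
Ginzburg~\cite[Theorem~3.4]{BeGi}, who follow~\cite[Chapter~5]{PP}.
We take from it the identity~\eqref{eqn:koszul} and the idea of using
that identity to trade a relation for a neighboring one. Their argument
requires a von Neumann regular base ring, which $kG$ is not in the
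modular case. It also requires a bimodule of generators, and the obvious
candidate $V\ot kG$ is no longer stable under $G$ once the action is
deformed. We avoid both requirements by choosing our basis over the
field $k$. The basis also makes it unnecessary to follow, as they do,
the cancellation of top-degree terms in a sum of relations.

Throughout, $k$ is a field of any characteristic (characteristic $2$ is
excluded in~\cite{SW}) and $\ot=\ot_k$. For subspaces $X$ and $Y$ of an
algebra, $XY$ denotes the span of all products.

\section{PBW deformations of skew group algebras}\label{sec:PBW}

We fix notation and state the theorem in this section. Its proof occupies
Sections~\ref{sec:action} and~\ref{sec:ideal}.

\subsection*{Koszul algebras with group actions}
Let $G$ be a finite group and $V$ a finite dimensional $kG$-module, with
action written $v\mapsto{}^gv$. Let $R\subset V\ot V$ be a $G$-stable
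subspace, and set
\[
T=T_k(V),\qquad J=TRT,\qquad S=T/J,\qquad K=(V\ot R)\cap(R\ot V).
\]
We write $V^n$ for $V^{\ot n}\subset T$ and $J_n$ for $J\cap V^n$.
The algebra $S$ is {\em Koszul} when its Koszul complex of right
$S$-modules
\begin{equation}\label{eqn:complex}
\cdots\longrightarrow K\ot S\longrightarrow R\ot S\longrightarrow
V\ot S\longrightarrow S\longrightarrow k\longrightarrow 0
\end{equation}
is exact; see~\cite[Chapter~2]{PP} for the equivalence with other
definitions. Each differential multiplies the last tensor factor $V$
into $S$. The {\em skew group algebra} $S\rtimes G$ is the space
$S\ot kG$ with multiplication determined by $gv={}^gv\,g$. It is graded,
with $G$ in degree $0$ and $V$ in degree $1$.

\subsection*{PBW deformations}
All filtrations $F^0\cH\subset F^1\cH\subset\cdots$ are exhaustive and
have $1\in F^0\cH$. A filtered algebra $\cH$ is a {\em PBW deformation}
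of $S\rtimes G$ if $\Gr\cH\cong S\rtimes G$ as graded algebras.

Given linear {\em parameter functions}
\[
\lambda:kG\ot V\rightarrow kG,\qquad \alpha:R\rightarrow V\ot kG,\qquad
\beta:R\rightarrow kG,
\]
let $\chabl$ be the quotient of $T_{kG}(kG\ot V\ot kG)$, the algebra
freely generated by the algebra $kG$ and the space $V$, by the relations
\begin{align}
gv&={}^gv\,g+\lambda(g\ot v)&&(g\in G,\ v\in V),\label{eqn:rel1}\\
r&=\alpha(r)+\beta(r)&&(r\in R).\label{eqn:rel2}
\end{align}
Filter $\chabl$ by the number of factors from $V$. The classes of $G$ and
$V$ generate $\Gr\chabl$ and satisfy the relations of $S\rtimes G$. Hence
there is a canonical surjection of graded algebras
\[
\pi:S\rtimes G\longrightarrow\Gr\chabl .
\]

Extend $\alpha$ and $\beta$ to $R\ot kG$, and $\lambda$ to
$kG\ot V\ot kG$, as maps of right $kG$-modules. Write
$\alpha(r)=\sum_g\alpha_g(r)\ot g$. Let $m$ be the multiplication of
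$kG$, and define $\sigma:kG\ot V\rightarrow V\ot kG$ by
$\sigma(g\ot v)={}^gv\ot g$. In the conditions below, the values of all
maps are sent to $S\rtimes G$ by multiplying their tensor factors.

\begin{thm}[Shepler and Witherspoon~{\cite[Section~2]{SW}}]
\label{thm:main}
Suppose $S$ is Koszul. Up to isomorphism of filtered algebras, the PBW
deformations of $S\rtimes G$ are exactly the algebras $\chabl$ whose
parameter functions satisfy
\begin{itemize}
\item[(1)] $1\ot\lambda-\lambda(m\ot1)+(\lambda\ot1)(1\ot\sigma)=0$,
\item[(2)] $\lambda(\lambda\ot1)-\lambda(1\ot\alpha)
 =1\ot\beta-(\beta\ot1)(1\ot\sigma)(\sigma\ot1)$,
\item[(3)] $1\ot\alpha-(\alpha\ot1)(1\ot\sigma)(\sigma\ot1)
 =\lambda\ot1+(1\ot\lambda)(\sigma\ot1)$,
\item[(4)] $\alpha\big((1\ot\sigma)(\alpha\ot1)-1\ot\alpha\big)
 +\sum_{g\in G}\alpha_g\ot\lambda(g\ot-)=1\ot\beta-\beta\ot1$,
\item[(5)] $\beta\big((1\ot\sigma)(\alpha\ot1)-1\ot\alpha\big)
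 =-\lambda(\beta\ot1)$,
\item[(6)] $\alpha\ot1-1\ot\alpha=0$,
\end{itemize}
with $(1)$ imposed on $kG\ot kG\ot V$, with $(2)$ and $(3)$ imposed on
$kG\ot R$, and with $(4)$, $(5)$, and $(6)$ imposed on $K$. Moreover, a
given algebra $\chabl$ is a PBW deformation if and only if its own
parameter functions satisfy these conditions.
\end{thm}

Condition~(6) says that $(1\ot\sigma)(\alpha\ot1)-1\ot\alpha$ maps $K$
into $R\ot kG$, so it gives meaning to~(4) and~(5).

\begin{remark}
In~\cite{SW}, a PBW deformation also comes with a presentation whose
leading parts present $S\rtimes G$. Relations~\eqref{eqn:rel1}
and~\eqref{eqn:rel2} form such a presentation, so the theorem holds with
that convention too.
\end{remark}

\section{Deforming the group action}\label{sec:action}

We impose the two families of relations one at a time. Let $E$ be the
quotient of $T_{kG}(kG\ot V\ot kG)$ by~\eqref{eqn:rel1} alone, and let
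$E_{\le n}$ be the span of products with at most $n$ factors from $V$.
Moving group elements to the right shows that
$E_{\le n}=\sum_{i\le n}V^i\,kG$.

\subsection*{The first condition}
Written on elements, Condition~(1) is
\begin{equation}\label{eqn:cocycle}
\lambda(gh\ot v)=\lambda(g\ot{}^hv)\,h+g\,\lambda(h\ot v)
\qquad(g,h\in G,\ v\in V).
\end{equation}
The next proof uses the familiar device, due to van der
Waerden~\cite{vdW}, of letting the generators act on normal forms.

\begin{lemma}\label{lem:action}
If\/ $(1)$ holds, then multiplication $T\ot kG\rightarrow E$ is
bijective.
\end{lemma}

\begin{proof}
We have just seen that it is surjective. Let $V$ act on $M=T\ot kG$ by
left multiplication. Define operators on $M$, depending linearly on an
element of $kG$, by recursion on degree:
\[
g\cdot(1\ot h)=1\ot gh,\qquad
g\cdot(vy)={}^gv\,(g\cdot y)+\lambda(g\ot v)\cdot y\qquad(y\in M).
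\]
These operators do not raise degree, and they give an action of $kG$ in
degree $0$. Suppose they give an action in degrees at most $n$, and let
$y$ have degree $n$. Then
\begin{align*}
g\cdot(h\cdot(vy))
&=g\cdot\big({}^hv\,(h\cdot y)+\lambda(h\ot v)\cdot y\big)\\
&={}^{gh}v\,(gh\cdot y)
 +\big(\lambda(g\ot{}^hv)\,h+g\,\lambda(h\ot v)\big)\cdot y
 \ =\ gh\cdot(vy)
\end{align*}
by~\eqref{eqn:cocycle}. Also $1\cdot(vy)=vy$, since~\eqref{eqn:cocycle}
with $g=h=1$ gives $\lambda(1\ot v)=0$. Thus $kG$ acts on all of $M$.
Relation~\eqref{eqn:rel1} holds by construction, so $M$ is an $E$-module,
and $e\mapsto e\cdot(1\ot1)$ is a left inverse to multiplication.
\end{proof}

Whenever (1) holds, we identify $E$ with $\bigoplus_n V^n\ot kG$. We write
$z_n$ for the component of $z\in E$ in $V^n\ot kG$ and call the highest
nonzero component the {\em leading part} of $z$. Set
\[
p(r)=r-\alpha(r)-\beta(r),\qquad P=p(R),\qquad I=EPE,
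\]
so that $\chabl=E/I$. Since $RE\cong R\ot E$, we may extend $p$ to $RE$ by
$p(re)=p(r)e$. In particular, $p$ is defined on $R\ot kG$, on $RT$, and
on $K\subset RV$.

\subsection*{The other five conditions}
For $x=\sum_i r_i\ot v_i=\sum_j w_j\ot s_j$ in $K$, with $r_i,s_j$ in $R$
and $v_i,w_j$ in $V$, set
\[
\Delta(x)=\sum_j w_j\,p(s_j)-\sum_i p(r_i)\,v_i=(1\ot p)(x)-p(x).
\]
The cubic terms cancel, so $\Delta(x)$ lies in $I\cap E_{\le2}$.

\begin{lemma}\label{lem:conditions}
Assume $(1)$. Then
\begin{itemize}
\item[(a)] $(2)$ and $(3)$ hold if and only if $kG\,P\subset P\,kG$;
\item[(b)] $(4)$, $(5)$, and $(6)$ hold if and only if
$\Delta(K)\subset P\,kG$.
\end{itemize}
\end{lemma}

\begin{proof}
As $P\,kG=p(R\ot kG)$, an element $z$ of $E_{\le2}$ lies in $P\,kG$
exactly when
\begin{equation}\label{eqn:test}
z_2\in R\ot kG,\qquad z_1+\alpha(z_2)=0,\qquad z_0+\beta(z_2)=0 .
\end{equation}
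We find components using the rule $bv=\sigma(b\ot v)+\lambda(b\ot v)$ for
$b\in kG$ and $v\in V$. Components of degree $0$ and $1$ lie in $kG$ and
$V\ot kG$, which we regard as subspaces of $S\rtimes G$, and we write them
with the convention of Theorem~\ref{thm:main}.

(a) For $u,v$ in $V$ and $g,h$ in $G$, the rule gives
\begin{align*}
g\,uv&={}^gu\,{}^gv\,g
 +\big[{}^gu\,\lambda(g\ot v)+\sigma(\lambda(g\ot u)\ot v)\big]
 +\lambda(\lambda(g\ot u)\ot v),\\
g\,uh&={}^gu\,gh+\lambda(g\ot u)\,h .
\end{align*}
Hence $z=g\,p(r)=gr-g\alpha(r)-g\beta(r)$ has components
\begin{align*}
z_2&=(1\ot\sigma)(\sigma\ot1)(g\ot r)={}^gr\ot g,\\
z_1&=\big((1\ot\lambda)(\sigma\ot1)+\lambda\ot1-1\ot\alpha\big)(g\ot r),\\
z_0&=\big(\lambda(\lambda\ot1)-\lambda(1\ot\alpha)-1\ot\beta\big)(g\ot r).
\end{align*}
The first requirement in~\eqref{eqn:test} holds because $R$ is
$G$-stable. The second is~(3) and the third is~(2).

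(b) The element
$z=\Delta(x)=\sum_i(\alpha(r_i)+\beta(r_i))v_i
-\sum_jw_j(\alpha(s_j)+\beta(s_j))$ has components
\begin{align*}
z_2&=\big((1\ot\sigma)(\alpha\ot1)-1\ot\alpha\big)(x),\\
z_1&=\Big(\sum_{g\in G}\alpha_g\ot\lambda(g\ot-)
 +\beta\ot1-1\ot\beta\Big)(x),\\
z_0&=\lambda(\beta\ot1)(x).
\end{align*}
The three requirements in~\eqref{eqn:test} are (6), (4), and (5), in that
order.
\end{proof}

\section{A basis for the ideal of relations}\label{sec:ideal}

We now compare the ideals $J$ and $I$ and deduce the theorem.

\subsection*{The Koszul relations}
The following lemma is our only use of the Koszul hypothesis. It does not
involve the group.

\begin{lemma}\label{lem:free}
If $S$ is Koszul, there is a graded subspace $C\subset RT$ such that
\begin{itemize}
\item[(a)] multiplication $T\ot C\rightarrow J$ is bijective, and
\item[(b)] $RT=C+KT+RJ$.
\end{itemize}
\end{lemma}

\begin{proof}
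Let $C$ be a graded complement to $RT\cap VJ$ in $RT$. Since $J=RT+VJ$,
we have $J=C\oplus VJ$. Substituting this equation into itself repeatedly
gives $J=C\oplus(V\ot C)\oplus(V^2\ot C)\oplus\cdots$, the process
terminating in each degree. This proves~(a).

Identify $R\ot S$ with $RT/RJ$ and $V\ot S$ with $VT/VJ$. The maps
in~\eqref{eqn:complex} are then induced by inclusions, and exactness at
$R\ot S$ says that
\begin{equation}\label{eqn:koszul}
RT\cap VJ=KT+RJ .
\end{equation}
This proves~(b).
\end{proof}

\subsection*{The deformed relations}
By Lemma~\ref{lem:free}(a), whenever (1) holds there is a well defined
linear map
\[
\theta:J\ot kG\longrightarrow I,\qquad
tc\ot g\longmapsto t\,p(c)\,g\qquad(t\in T,\ c\in C,\ g\in G).
\]

\begin{prop}\label{prop:lift}
If $S$ is Koszul and $(1)$--$(6)$ hold, then $\theta$ is bijective and
preserves leading parts. In particular, the leading part of every nonzero
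element of $I$ lies in $J\ot kG$.
\end{prop}

\begin{proof}
If $\xi\in J_n\ot kG$, then $\theta(\xi)-\xi\in E_{\le n-1}$, because $p$
only adds terms of lower degree. So $\theta$ preserves leading parts and
is injective. We show that its image $T\,p(C)\,kG$ is all of $I$.

The left ideals $L_n=EPE_{\le n}$ have union $I$ and are stable under
right multiplication by $G$. Put $L_n=0$ for $n<0$.
Lemma~\ref{lem:conditions}(a) gives $EP=T\,kG\,P\subset TP\,kG$, so
\[
L_n=TPE_{\le n}=T\,(PV^n)\,kG+L_{n-1}.
\]
By induction on $n$, it therefore suffices to prove that
$PV^n\subset p(C)+L_{n-1}$. Now $PV^n=p(RV^n)$, and
Lemma~\ref{lem:free}(b) gives
\[
RV^n\subset C+KV^{n-1}+RJ_n ,
\]
where $V^{-1}=0$. We check that $p$ maps the last two summands into
$L_{n-1}$.

For $x$ in $K$, the element $p(x)=(1\ot p)(x)-\Delta(x)$ lies in
$VP+P\,kG$ by Lemma~\ref{lem:conditions}(b). Hence
\[
p(KV^{n-1})\subset(VP+P\,kG)\,V^{n-1}\subset L_{n-1}.
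\]
The space $J_n$ is spanned by products $trt'$ with $r\in R$, $t\in V^i$,
$t'\in V^j$, and $i+j=n-2$. For such a product,
\[
trt'=t\,p(r)\,t'+t\,(\alpha(r)+\beta(r))\,t'
\ \in\ L_{n-2}+E_{\le n-1}.
\]
Hence $p(RJ_n)=PJ_n\subset PL_{n-2}+PE_{\le n-1}\subset L_{n-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
When (1) holds, an element of $V^n\ot kG$ has zero class in
$\Gr_n\chabl$ exactly when it lies in $I+E_{\le n-1}$. Thus $\pi$ is
injective if and only if the leading part of every nonzero element of $I$
lies in $J\ot kG$. By Proposition~\ref{prop:lift}, Conditions (1)--(6)
therefore imply that $\pi$ is an isomorphism, and $\chabl$ is a PBW
deformation.

Conversely, suppose $\pi$ is an isomorphism. Then $kG$ embeds in $\chabl$,
and comparing $(gh)v$ with $g(hv)$ gives~\eqref{eqn:cocycle}, that is,
Condition~(1). Leading parts of elements of $I$ lie in $J\ot kG$, so
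$I\cap E_{\le1}=0$, and every $z$ in $I\cap E_{\le2}$ has
$z_2\in R\ot kG$. Then $z-p(z_2)\in I\cap E_{\le1}=0$, so $z\in P\,kG$.
Taking $z=g\,p(r)$ and $z=\Delta(x)$, we obtain (2)--(6) from
Lemma~\ref{lem:conditions}. If $\chabl$ is a PBW deformation, then $\pi$
is indeed an isomorphism, being in each degree a surjection between
spaces of the same finite dimension. This proves the last assertion of
the theorem.

Finally, let $\cH$ be any PBW deformation, and identify $\Gr\cH$ with
$S\rtimes G$. Then $F^0\cH=kG$. Lift $V$ linearly to $F^1\cH$, so that
multiplication identifies $F^1\cH$ with $(V\ot kG)\oplus kG$. The
relations of $S\rtimes G$ show that $gv-{}^gv\,g$ lies in $F^0\cH$ and
that each $r\in R$, evaluated in $\cH$, lies in $F^1\cH$. Their values
define $\lambda$, $\alpha$, and $\beta$ for which~\eqref{eqn:rel1}
and~\eqref{eqn:rel2} hold in $\cH$. We obtain a filtered homomorphism
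$f:\chabl\rightarrow\cH$ with $(\Gr f)\circ\pi$ the identity. As $\pi$ is
surjective, both $\pi$ and $\Gr f$ are isomorphisms. Hence $f$ is an
isomorphism of filtered algebras, and (1)--(6) hold by the preceding
paragraph.
\end{proof}

\begin{remark}
The proof needs exactness of~\eqref{eqn:complex} only at $R\ot S$.
Finiteness of $G$ and of $\dim V$ enters only in the dimension count for
the last assertion of the theorem. Without finiteness, the classification
still holds, and (1)--(6) are still equivalent to bijectivity of $\pi$.
\end{remark}

\section{Application: Polynomial rings}

We close by making the basis explicit when $S=k[v_1,\ldots,v_d]$. Here $R$
is spanned by the elements $r_{ji}=v_jv_i-v_iv_j$ with $i<j$, and we may
take $C$ to be the span of the products
\[
r_{ji}\,v_{i_1}\cdots v_{i_n}
\qquad(i<j,\ \ i\le i_1\le\cdots\le i_n,\ \ n\ge0).
\]
Indeed, their images in $V\ot S$ are the differences
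$v_j\ot(\mu/v_j)-v_i\ot(\mu/v_i)$, where $\mu$ is a monomial, $i$ is the
least index occurring in $\mu$, and $j$ is any other index occurring in
$\mu$. These differences form a basis of the kernel $J/VJ$ of
multiplication $V\ot S\rightarrow S$, so $C$ is a complement to
$RT\cap VJ$ in $RT$. Under (1)--(6), Proposition~\ref{prop:lift} says that
the elements
\[
t\,p(r_{ji})\,v_{i_1}\cdots v_{i_n}\,g ,
\]
with $t$ a word in $v_1,\ldots,v_d$ and $g$ in $G$, form a basis of $I$.
Each of them straightens the rightmost descent of a word. The space $C$
thus plays for an arbitrary Koszul algebra the role that ordered monomials
play for a polynomial ring.

\begin{example}
Let $k$ have characteristic $2$, let $S=k[v,w]$, and let $G=\{1,g\}$ act
by ${}^gv=v$ and ${}^gw=v+w$. For any $b,c$ in $kG$, consider the relations
\[
gv=vg,\qquad gw=(v+w)g+c,\qquad wv-vw=b .
\]
Condition~(1) reduces to $cg+gc=0$, which holds. In $E$, the element $v$
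commutes with $kG$, and so $g$ commutes with $wv-vw-b$. Since $K=0$,
Lemma~\ref{lem:conditions} gives (2)--(6). These relations therefore
define a PBW deformation of $S\rtimes G$.
\end{example}

\end{document}
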